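\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[theorem]
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\del}{\backslash}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\title[Near-regular and dyadic biased graphs]{The excluded minors for near-regular and dyadic biased graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the class of biased graphs gainable over every group with at least three elements has exactly five excluded minors, and that the class gainable over both $\ZZ_3$ and $\ZZ_4$ has exactly eight. We list them, which solves two problems of Brettell, Campbell, Funk, and Mayhew. From this we derive an analogue of Whittle's theorem on ternary matroids: every set of non-trivial groups that contains $\ZZ_3$ defines one of four classes of biased graphs, each with an explicit list of excluded minors. We also disprove, for every non-trivial finite group, their conjecture that gainable quasi-graphic matroids are well-quasi-ordered and have finitely many excluded minors.
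\end{abstract}

\maketitle

\section{Introduction}

A \emph{biased graph} $(G,\cB)$ is a graph with a set $\cB$ of \emph{balanced} cycles, such that no theta subgraph contains exactly two balanced cycles. A \emph{gaining} over a group $\Gamma$ labels the oriented edges by elements of $\Gamma$, with inverse labels on opposite orientations. A biased graph is \emph{$\Gamma$-gainable} if, for some gaining, the balanced cycles are exactly those whose labels multiply to the identity. The $\Gamma$-gainable biased graphs form a minor-closed class \cite{Zas89}, which plays the part of the matroids representable over a field.

Write $\ZZ_m$ for the cyclic group of order $m$, and $nG$ for the graph $G$ with each edge replaced by $n$ parallel edges. Zaslavsky \cite{Zas81} showed that $(3K_2,\emptyset)$ is the only excluded minor for $\ZZ_2$-gainability. Brettell, Campbell, Funk, and Mayhew recently settled the next case. Below, $-K_4$ is $K_4$ with its even cycles balanced, and $\pm K_3$ is $2K_3$ with its two edges in each parallel class given the two gains in $\ZZ_2$.

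\begin{theorem}[\cite{BCFM}, Theorem~1.2]\label{thm:Z3}
The excluded minors for $\ZZ_3$-gainability are $(4K_2,\emptyset)$, $\pm K_3$, and $-K_4$.
\end{theorem}

They also studied three classes defined by several groups at once. A biased graph is \emph{regular} if it is gainable over every non-trivial group, and \emph{near-regular} if it is gainable over every group with at least three elements. We call it \emph{dyadic} if it is gainable over every group with an element of order at least three.

\begin{theorem}[\cite{BCFM}, Section~6]\label{thm:three}
Let $\Omega$ be a biased graph.
\begin{enumerate}
\item $\Omega$ is regular if and only if it is gainable over $\ZZ_2$ and $\ZZ_3$, if and only if it has a $\mathbb Z$-gaining with all cycle gains in $\{0,\pm1\}$.
\item $\Omega$ is near-regular if and only if it is gainable over $\ZZ_3$ and $\ZZ_2^2$, if and only if it has a $\mathbb Z^2$-gaining with all cycle gains in $\{0,\pm\alpha,\pm\beta,\pm(\alpha-\beta)\}$, where $\alpha,\beta$ is a basis.
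\item $\Omega$ is dyadic if and only if it is gainable over $\ZZ_3$ and $\ZZ_4$, if and only if it has a $\mathbb Z$-gaining with all cycle gains in $\{0,\pm1,\pm2\}$.
\end{enumerate}
\end{theorem}

The excluded minors for regular biased graphs are $(3K_2,\emptyset)$, $\pm K_3$, and $-K_4$ \cite{Ger90,BCFM}. The lists for the other two classes are left as open problems in \cite{BCFM}. We find both. They use the seven biased graphs in Table~\ref{tab}.

\begin{table}[htb]
\centering
\begin{tabular}{c|c|l|l}
 & $n$ & added edges & underlying graph\\ \hline
$A$ & 3 & $1{\to}2,\ 2{\to}3,\ 1{\to}3$ & $2K_3$\\
$B$ & 4 & $1{\to}3,\ 2{\to}4$ & $K_4$\\ \hline
$D_1$ & 3 & $1{\to}2,\ 2{\to}1,\ 2{\to}3,\ 3{\to}2,\ 1{\to}3$ & $3K_3$ less an edge\\
$D_2$ & 4 & $1{\to}2,\ 3{\to}2,\ 1{\to}3,\ 2{\to}4$ & $K_4$, two adjacent edges doubled\\
$D_3$ & 5 & $1{\to}3,\ 4{\to}2,\ 2{\to}5$ & the wheel $W_4$\\
$D_4$ & 4 & $1{\to}2,\ 2{\to}3,\ 3{\to}4,\ 4{\to}1$ & $2C_4$\\
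$D_5$ & 5 & $3{\to}4,\ 4{\to}2,\ 2{\to}5,\ 5{\to}1,\ 3{\to}1$ & $W_4$, opposite rim edges doubled
\end{tabular}
\medskip
\caption{Start with a cycle $X$ through $1,\dots,n$ in order, with every edge of gain $0$ in the additive group $\ZZ_3$. Add the listed edges, each with gain $1$ in the direction shown. The balanced cycles are those of gain $0$.}
\label{tab}
\end{table}

\begin{theorem}\label{thm:nr}
The excluded minors for the class of near-regular biased graphs are $(4K_2,\emptyset)$, $\pm K_3$, $-K_4$, $A$, and $B$.
\end{theorem}

\begin{theorem}\label{thm:dy}
The excluded minors for the class of dyadic biased graphs are $(4K_2,\emptyset)$, $\pm K_3$, $-K_4$, and $D_1,\dots,D_5$.
\end{theorem}

Whittle \cite{Whi} proved that only six classes of matroids arise from representability over a set of fields containing $\mathrm{GF}(3)$. Our lists give the corresponding theorem for groups, which may be infinite or non-abelian.

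\begin{theorem}\label{thm:whittle}
Let $\cH$ be a set of non-trivial groups that contains $\ZZ_3$. The class of biased graphs gainable over every member of $\cH$ is given by the first of the following that applies:
\begin{enumerate}
\item the regular biased graphs, if some member has order two;
\item the near-regular biased graphs, if some member has exponent two;
\item the dyadic biased graphs, if some member has no element of order three;
\item the $\ZZ_3$-gainable biased graphs.
\end{enumerate}
\end{theorem}

Thus the excluded minors are now known for every such set $\cH$. The same cannot be said for matroids. The excluded minors for near-regular matroids were found by Hall, Mayhew, and van Zwam \cite{HMZ}, but the list for dyadic matroids is open. Brettell and Pendavingh \cite{BP} found by computer all eleven of its members with at most fifteen elements, and another with sixteen.

Our proofs of these theorems use neither matroids nor a computer. They borrow two ideas from matroid theory. One is that excluded minors are closed under $Y$-$\Delta$ exchange \cite{AO,OSV}. The other is to assemble gainings of proper minors into a candidate gaining of the whole graph and study the cycles on which it fails \cite{Ger89,GGK,BCFM}. In the main case of Theorem~\ref{thm:dy} we show that the graph is the union of two Hamiltonian cycles, each the only failure of one candidate. Comparing the two candidates then determines the graph.

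\subsection{Biased graphs and matroids}

A \emph{biased framework} $(G,\cB,\cL,\cF)$ is a biased graph together with a partition of its unbalanced cycles into sets $\cL$ and $\cF$, such that every cycle in $\cL$ meets every cycle in $\cF$. It represents a \emph{quasi-graphic} matroid on $E(G)$ \cite{BFS}. A set is dependent if it contains a cycle in $\cB$, two cycles in $\cL$, or a connected subgraph with two cycles. The framework is \emph{$\Gamma$-gainable} if $(G,\cB)$ is. Let $\cQ_\Gamma$ be the class of matroids represented by $\Gamma$-gainable frameworks.

Conjecture~1.8 of \cite{BCFM} says that if $\Gamma$ is finite, then $\cQ_\Gamma$ has finitely many excluded minors and no infinite antichain. Both parts are false.

\begin{theorem}\label{thm:matroid}
For every non-trivial group $\Gamma$, the class $\cQ_\Gamma$ has infinitely many excluded minors and contains an infinite antichain.
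\end{theorem}

The graphs in the proof, and the device of altering two complementary circuit-hyperplanes, are taken from Chen and Geelen \cite{CG}, who built on work of Chen and Whittle \cite{CW}. When $\Gamma$ has an element of order at least three, our excluded minors appear to be exactly their excluded minors for frame matroids. Those matroids were thought to have a small minor with no gainable framework \cite[Remark~1.9]{BCFM}. The new point is that all proper minors of our matroids do have gainable frameworks, while the matroids themselves have none. The theorem says nothing about the restriction of the conjecture to frame matroids.

\section{Preliminaries}

Graphs may have loops and parallel edges. Minors are formed by deleting edges, contracting non-loop edges, and removing isolated vertices. A \emph{digon} is a cycle with two edges. A graph is \emph{biconnected} if it is connected, loopless, and has no cut-vertex. A \emph{$2$-cut} is a pair of vertices whose deletion disconnects the graph. If $K$ is a subgraph, a \emph{$K$-path} is a non-trivial path that meets $K$ exactly in its two ends.

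A \emph{chord} of a cycle is an edge outside it that joins two of its vertices. Two chords \emph{cross} if their four ends are distinct and alternate around the cycle. The cycles of $G/e$ correspond, with the same gains, to the cycles of $G$ that do not have $e$ as a chord. A theta subgraph is \emph{contrabalanced} if none of its cycles is balanced.

\subsection{Gainings.}

We write abelian groups additively. Two gainings over an abelian group that agree on all cycles differ by switching, and we identify them.

\begin{lemma}\label{lem:gen}
Let $K\subseteq G$ be biconnected graphs, where $K$ contains a cycle, and let $\psi$ be a gaining of $G$ over an abelian group. If $\psi$ vanishes on the cycles of $K$, and on those of $K\cup R$ for every $K$-path $R$, then it vanishes on all cycles.
\end{lemma}

\begin{proof}
Let $H\supseteq K$ be a maximal biconnected subgraph on whose cycles $\psi$ vanishes, and switch so that $\psi$ is zero on $E(H)$. If $H\ne G$, there is an $H$-path $R$. By Menger's Theorem, $R$ extends through $H$ to a $K$-path, so it lies in a cycle of $H\cup R$ with gain zero. Hence $R$ has gain zero, contradicting maximality.
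\end{proof}

From now until the end of Section~\ref{sec:dy}, every $\ZZ_3$-gainable biased graph comes with a fixed $\ZZ_3$-gaining $\varphi$, which its minors inherit. The \emph{residue} of an oriented path or cycle is its gain under $\varphi$. On each block, $\varphi$ is unique up to switching and negation \cite[Corollary~3.5]{BCFM}.

\begin{lemma}\label{lem:theta}
Let $\Omega$ be biconnected and $\ZZ_3$-gainable, with a contrabalanced theta $\Theta$.
\begin{enumerate}
\item Any two vertices are joined by paths of all three residues.
\item An integer-valued gaining that vanishes on the cycles of $\Theta$ and on all balanced cycles vanishes on all cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
Two vertices are linked to $\Theta$ by disjoint paths. Contracting these, and suitable parts of $\Theta$, leaves three parallel edges between the two vertices whose digons are the cycles of $\Theta$. This gives (i). It follows that every $\Theta$-path $R$ lies in a balanced cycle of $\Theta\cup R$, so (ii) follows from Lemma~\ref{lem:gen}.
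\end{proof}

\subsection{Lifts.}

An \emph{integer gaining} is an integer-valued gaining $z$ that is congruent to $\varphi$ modulo $3$. A cycle $C$ is \emph{good} for $z$ if $|z(C)|\le2$, and \emph{bad} otherwise. A \emph{lift} is an integer gaining with no bad cycle. A lift vanishes exactly on the balanced cycles.

A contrabalanced theta has three lifts: suitably oriented, one of its cycles has gain $-2$ and the others have gain $1$. By Lemma~\ref{lem:theta}(ii), \emph{a lift of a biconnected graph is determined by its restriction to any contrabalanced theta}. We use this throughout.

\begin{lemma}\label{lem:lifts}
Let $\Omega$ be $\ZZ_3$-gainable.
\begin{enumerate}
\item $\Omega$ is dyadic if and only if it has a lift.
\item $\Omega$ is near-regular if and only if it has three lifts with sum zero. These restrict to the three lifts of any contrabalanced theta.
\item If $\Omega$ is biconnected and all three lifts of some contrabalanced theta extend to lifts of $\Omega$, then $\Omega$ is near-regular.
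\item If $\Omega$ has no contrabalanced theta, then it is regular and has a lift with all cycle gains in $\{0,\pm1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $\mathbb Z$-gaining with cycle gains in $[-2,2]$ reduces modulo $3$ to a $\ZZ_3$-gaining of $\Omega$. After negating it on some blocks, it is a lift. With Theorem~\ref{thm:three} this gives (i).

The triples of integers in $[-2,2]$ that are congruent modulo $3$ and have sum zero are $0,\pm\alpha,\pm\beta,\pm(\alpha-\beta)$, where $\alpha=(1,1,-2)$ and $\beta=(-1,2,-1)$. This gives (ii) in the same way. In (iii), the three lifts have sum zero by Lemma~\ref{lem:theta}(ii). In (iv), there is no $(3K_2,\emptyset)$-minor, so $\Omega$ is $\ZZ_2$-gainable \cite{Zas81} and Theorem~\ref{thm:three}(i) applies.
\end{proof}

\subsection{The excluded minors.}\label{sub:list}

Let $w$ be a vertex of degree three with three neighbours. A \emph{$Y$-$\Delta$ exchange} switches so that the edges at $w$ have identity gain, and replaces $w$ by a triangle of identity edges on its neighbours. A \emph{$\Delta$-$Y$ exchange} is the reverse operation, applied to a balanced triangle.

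Each old cycle has the same gain as a new one. Each new cycle, other than the triangle, has the same gain as an old cycle that uses the same old edges and no extra vertex except possibly $w$. So both exchanges preserve gainability over every group.

The three balanced triangles of $A$ are equivalent under automorphisms, and a $\Delta$-$Y$ exchange on one gives $B$. Likewise the six balanced triangles of $D_1$ are equivalent, and an exchange gives $D_2$. An exchange on the only balanced triangle of $D_2$ gives $D_3$. None of $B$, $D_3$, $D_4$, $D_5$ has a balanced triangle.

Note also that $B$ is the only $\ZZ_3$-gainable biased $K_4$ with no balanced triangle. Indeed, the four faces have non-zero residues with sum zero, so these are $1,1,-1,-1$.

\begin{proposition}\label{prop:list}
\begin{enumerate}
\item Each of $A$ and $B$ has exactly one lift, and is not gainable over a group of exponent two.
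\item If some $D_i$ is $\Gamma$-gainable, then $\Gamma$ has an element of order three.
\item Every proper minor of $D_5$ is dyadic.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a gaining over any group, written multiplicatively, and switch so that the edges of $X$ have identity gain. In $A$, $B$, $D_1$, and $D_5$, the balanced cycles that use exactly two added edges force all added edges to have the same gain $g\ne1$. In $D_4$ any three added edges lie in a balanced cycle, with the same result.

In $A$ and $B$ some unbalanced cycle has gain $g^2$, which gives (i). In $D_1$, $D_4$, and $D_5$ some balanced cycle has gain $g^3$. Since $D_2$ and $D_3$ come from $D_1$ by exchanges, (ii) follows.

For (iii), let $Y$ be the cycle of added edges in $D_5$. Let $y$ be the integer gaining that is $0$ on $X$ and $1$ on the added edges. The hub is vertex $2$, and the spokes from it to $3,4,5,1$ have gains $0,-1,1,0$. The rim steps $34,45,51,13$ have gains in $\{0,1\}$, $\{0\}$, $\{0,1\}$, $\{-1\}$. So cycles avoiding the hub are good. A rim path in this direction has gain between $-1$ and $2$, with $2$ only from vertex $3$ to vertex $1$. Hence a bad cycle uses the spokes to $4$ and $5$, and the only one is $Y$.

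The permutation $(1\,4)(3\,5)$ exchanges $X$ and $Y$, and carries $y$ to a gaining $y'$. On every edge, $y+y'$ is congruent modulo $3$ to the increase in the function $2\mapsto0$; $3,5\mapsto1$; $4,1\mapsto2$. So $-y'$ is an integer gaining whose only bad cycle is $X$. If $e\in Y$, then $y$ gives a lift of $D_5\del e$ and $-y'$ gives a lift of $D_5/e$. The case $e\in X$ is symmetric.
\end{proof}

A \emph{ring} is obtained from $A$ by subdividing edges and stretching some vertices into paths, so that it consists of three unbalanced cycles joined cyclically by possibly trivial paths. A \emph{pin} is a ring or a subdivision of $B$. A pin is biconnected, contains a contrabalanced theta, and has exactly one lift.

\begin{lemma}\label{lem:pin}
A $\ZZ_3$-gainable biased graph with an $A$-minor or a $B$-minor contains a pin.
\end{lemma}

\begin{proof}
As $B$ is cubic, a $B$-minor gives a subdivision of $B$. A minimal subgraph with an $A$-minor is a subdivision of a graph obtained from $A$ by splitting some vertices into two adjacent vertices of degree three. If it is not a ring, then some split separates the two edges of each digon at that vertex. Undoing the other splits gives $K_4$ with one edge doubled.

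One edge in each digon of $A$ can be marked so that a triangle is balanced exactly when it has one marked edge. The two paths through the split vertex have either $0$ and $2$, or $1$ and $1$, marked edges. Keep the unmarked edge of the remaining digon in the first case, and the marked edge in the second. The resulting $K_4$ has no balanced triangle, so it is $B$.
\end{proof}

\subsection{Two-terminal graphs.}

Let $H$ be $\ZZ_3$-gainable, with vertices $s,t$ such that $H+st$ is biconnected. Minors of $H$ keep $s$ and $t$ distinct and keep the residues of $s$-$t$ paths.

A \emph{chain} is a minor that consists of two unbalanced digons in series between $s$ and $t$. Its four $s$-$t$ paths come from paths of $H$. They have residues $m-1,m,m,m+1$ for some $m$, the \emph{middle} of the chain. A \emph{triple} is a set of three parallel $s$-$t$ edges with distinct residues, and $H^+$ denotes $H$ with a triple added.

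A lift gives the edges of a triple three consecutive integers. The \emph{middle} of the lift is the residue of the middle one. If $H$ has a chain with middle $m$, then every lift of $H^+$ has middle $m$. Indeed, the paths of the chain must have gains $k-d,k,k,k+d$ with $k\equiv m$, and the triple forces $|2d|\le 2$.

A \emph{balanced rerouting} of a path replaces a subpath by another that forms a balanced cycle with it.

\begin{lemma}\label{lem:jump}
Any two $s$-$t$ paths $P,Q$ can be changed by balanced reroutings to paths $P',Q'$ such that either $E(P')\triangle E(Q')$ is empty or a cycle, or $Q'$ is one of the four paths of a chain.
\end{lemma}

\begin{proof}
Choose $P',Q'$ with $|E(P'\cup Q')|$ minimum. Each $Q'$-path in $P'$ forms an unbalanced cycle with $Q'$, since otherwise we could reroute $Q'$ along it. If there is at most one such path, the first outcome holds.

Otherwise, let the first run from $a$ to $a'$ and the last from $b'$ to $b$. Then $a'$ and $b'$ lie strictly between $a$ and $b$ on $Q'$. Contracting the parts of $Q'$ from $s$ to $a$, between $a'$ and $b'$, and from $b$ to $t$ gives a chain.
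\end{proof}

\begin{lemma}\label{lem:three}
If $H$ has $s$-$t$ paths of all three residues, then it has a chain or a triple as a minor.
\end{lemma}

\begin{proof}
A contrabalanced theta gives a triple, as in Lemma~\ref{lem:theta}. If there is none, take a lift with cycle gains in $\{0,\pm1\}$. Two $s$-$t$ paths have gains that differ by at least $2$, and Lemma~\ref{lem:jump} gives a chain.
\end{proof}

\begin{lemma}\label{lem:pinchain}
If $H^+$ contains a pin, then $H$ has a chain.
\end{lemma}

\begin{proof}
Let $N$ be the pin, and link $s,t$ to vertices $x,y$ of $N$ by disjoint paths. These paths are trivial if $N$ uses an added edge.

Suppose $N$ is a subdivision of $B$. By contracting edges, move $x$ and $y$ to distinct branch vertices, so that any added edge of $N$ lies on the branch between them. Delete that branch and contract the opposite one. This gives a chain.

Suppose $N$ is a ring. Each of its three cycles offers two choices to one of the two routes from $x$ to $y$ around the ring. So one route has two such cycles, and gives a chain. If $N$ uses an added edge, then $x$ and $y$ lie on the same cycle or connecting path, and we use the route around the rest of the ring.
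\end{proof}

\section{The structure of an excluded minor}

In this section $\cC$ is the class of near-regular or of dyadic biased graphs, and $\Omega=(G,\cB)$ is a $\ZZ_3$-gainable excluded minor for $\cC$. In the first three lemmas we construct lifts by linear operations. In the near-regular case, these are applied to three lifts with sum zero at once.

\begin{lemma}\label{lem:basic}
$\Omega$ is biconnected, has at least three vertices, contains a contrabalanced theta, and has no balanced digon. Every edge is a chord of some cycle. Consequently every vertex has degree at least three, and a vertex of degree three has three neighbours.
\end{lemma}

\begin{proof}
Lifts of the blocks combine to a lift of the whole, and one edge of a balanced digon can be given the gain of the other. The graph $(3K_2,\emptyset)$ is near-regular, and Lemma~\ref{lem:lifts}(iv) gives the theta. If $e$ is not a chord of any cycle, then a lift of $\Omega/e$ gives a lift of $\Omega$.

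An edge at a vertex of degree two is not a chord. Neither is the third edge at a vertex of degree three that lies in a digon.
\end{proof}

\begin{lemma}\label{lem:YD}
If $\Omega'$ is obtained from $\Omega$ by a $Y$-$\Delta$ exchange, then $\Omega'$ is an excluded minor for $\cC$.
\end{lemma}

\begin{proof}
We have $\Omega'\notin\cC$, since exchanges preserve gainability. Deleting an edge of the new triangle gives a proper minor of $\Omega$. Contracting one gives a proper minor of $\Omega$ with an edge replaced by a balanced digon. Both are in $\cC$.

Let $g$ be any other edge. A lift of $\Omega\del g$ gives an integer gaining of $\Omega$ in which every cycle avoiding $g$ is good. A lift of $\Omega/g$ gives one in which every cycle not having $g$ as a chord is good. By the correspondence of cycles in Section~\ref{sub:list}, each property passes to $\Omega'$. So $\Omega'\del g$ and $\Omega'/g$ are in $\cC$.
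\end{proof}

A $2$-cut $\{s,t\}$ divides $G$ into two edge-disjoint \emph{sides} $G_1,G_2$, each with a vertex other than $s,t$. Let $K$ be a set of parallel $s$-$t$ edges that has one edge for each residue of an $s$-$t$ path in $G_1$. Lifts of $G_1\cup K$ and $G_2\cup K$ that agree on $K$ can be \emph{glued} to give a lift of $G$. This is because a cycle that uses both sides has the gain of a cycle in $G_2\cup K$.

\begin{lemma}\label{lem:sides}
Each side of a $2$-cut $\{s,t\}$ has $s$-$t$ paths of all three residues.
\end{lemma}

\begin{proof}
Suppose that $K$, as above, has at most two edges. Then $K$ is a minor of $G_1$, so $G_2\cup K$ is a proper minor of $\Omega$ and has a lift $z$. If $|K|=1$, then $G_1$ is balanced and we glue $z$ to the zero gaining.

Let $|K|=2$. By Lemma~\ref{lem:theta}(i), $G_1\cup K$ has no contrabalanced theta, so it has a lift $\zeta$ with cycle gains in $\{0,\pm1\}$. Orient the digon $K$ so that $\zeta(K)=1$. Then $z(K)\in\{1,-2\}$, so $z(K)\zeta$ is a lift of $G_1\cup K$ that agrees with $z$ on $K$. Gluing gives $\Omega\in\cC$, a contradiction.
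\end{proof}

Call $\Omega$ \emph{large} if it has at least four vertices, minimum degree at least four, and no $2$-cut. A large graph is not outerplanar, so every Hamiltonian cycle in it has two crossing chords.

\begin{lemma}\label{lem:anchor}
Let $\Omega$ be large. Let $N\subseteq\Omega$ be a contrabalanced theta if $\cC$ is the near-regular class, and a pin if $\cC$ is the dyadic class. Then $N$ is spanning, and there is an integer gaining $z_N$ of $\Omega$ such that:
\begin{enumerate}
\item $z_N$ is a lift on $N+e$ for every edge $e$;
\item $z_N$ has a bad cycle, and every bad cycle is Hamiltonian and contains all edges outside $N$.
\end{enumerate}
Moreover, $\Omega$ contains a subdivision of $B$.
\end{lemma}

\begin{proof}
Some lift $z_0$ of $N$ does not extend to $\Omega$, but extends to $\Omega\del e$ for every $e\notin N$. For a theta this is Lemma~\ref{lem:lifts}(ii) and (iii). For a pin it holds because the lift is unique.

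Suppose a vertex $v$ is not in $N$. Choose an edge $c$ in a smallest parallel class at $v$. As $v$ has degree at least four and at least three neighbours, there are three edges $e_1,e_2,e_3$ at $v$ that are not parallel to $c$. Extend $z_0$ to a lift $z_i$ of $\Omega\del e_i$. The graph $G\del\{e_i,e_j\}$ is biconnected and contains $N$, so $z_i$ and $z_j$ agree on it. Switch all three to vanish on a common spanning tree. They then combine to a gaining of $G$. Every cycle avoids some $e_i$, so this is a lift, a contradiction. Thus $N$ is spanning.

Let $n=|V(G)|$. Then $G$ has at least $2n$ edges. A theta has $n+1$ edges, a subdivision of $B$ has $n+2$, and a ring has $n+3$. If at most one edge were outside $N$, then $N$ would be a ring, $n$ would be $4$, and $G$ would be $4$-regular. This forces $G=2C_4$, which has a $2$-cut. So at least two edges lie outside $N$.

For each $e\notin N$, it follows that $z_0$ extends uniquely to a lift of $N+e$. These extensions define $z_N$. The lift of $\Omega\del e$ that extends $z_0$ must agree with $z_N$, so every bad cycle contains $e$. There is a bad cycle, since $z_0$ does not extend to $\Omega$.

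Suppose a bad cycle avoids a vertex $w$. All edges at $w$ lie in $N$, so $N$ is a ring and $w$ lies on two of its three cycles. As $w$ has at least three neighbours, some edge $g$ at $w$ lies on a subdivided edge of $A$. Then $N/g$ is a spanning ring of $\Omega/g$. A lift of $\Omega/g$ therefore agrees with $z_N$ on $(N+e)/g$ for all $e$, and hence everywhere. But $g$ is not a chord of the bad cycle, so that cycle survives in $\Omega/g$. This contradiction proves (ii).

Finally, take a bad cycle with two crossing chords. Each chord splits it into two shorter cycles. These are good and their gains sum to at least $3$ in absolute value, so both are unbalanced. We have found a subdivision of $B$.
\end{proof}

\section{Near-regular biased graphs}

\begin{proof}[Proof of Theorem~\ref{thm:nr}]
Let $\Omega$ be a $\ZZ_3$-gainable excluded minor. We first assume that it has minimum degree at least four, and show that it is $A$. By Proposition~\ref{prop:list}, neither $A$ nor $B$ is a proper minor of $\Omega$. So Lemma~\ref{lem:anchor} shows that $\Omega$ is not large.

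A chain with middle $m$, together with an unbalanced $s$-$t$ digon that has an edge of residue $m$, is isomorphic to $A$. Such a digon is a minor of any triple and of any chain.

Suppose $\Omega$ has a $2$-cut, with sides $G_1,G_2$. By Lemmas~\ref{lem:sides} and~\ref{lem:three}, each side has a chain or a triple. If either has a chain, then $A$ is a proper minor. So both have triples, and $G_1^+$ and $G_2^+$ are proper minors of $\Omega$. All three lifts of the triple extend to both. Gluing shows that $\Omega$ is near-regular, a contradiction.

Thus $\Omega$ has three vertices. Every edge is a chord, so every parallel class has two or three edges. Two of the classes contain a chain, with middle $m$ say. If the third has an edge of residue $m$, then $\Omega$ contains $A$ and so equals it. Otherwise, no class has three edges, as we could take that class as the third. So $\Omega$ is a balanced triangle with added edges $1{\to}2$, $2{\to}3$, $3{\to}1$. The gains $\alpha$, $-\beta$, $\beta-\alpha$ on these edges show that it is near-regular, a contradiction.

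In general, Lemma~\ref{lem:YD} lets us apply $Y$-$\Delta$ exchanges until the minimum degree is at least four. So $\Omega$ comes from $A$ by $\Delta$-$Y$ exchanges, and is $A$ or $B$.

By Theorem~\ref{thm:Z3}, every excluded minor is now in the list. No listed graph is near-regular, and none is a minor of another, so all five are excluded minors.
\end{proof}

With Lemma~\ref{lem:pin}, this shows that \emph{every $\ZZ_3$-gainable biased graph that is not near-regular contains a pin}.

\section{Dyadic biased graphs}\label{sec:dy}

In the next four lemmas, $\Omega=(G,\cB)$ is a $\ZZ_3$-gainable excluded minor for the class of dyadic biased graphs.

\begin{lemma}\label{lem:2cut}
If $\Omega$ has a $2$-cut, then it is isomorphic to $D_4$.
\end{lemma}

\begin{proof}
Suppose not, and let the sides be $G_1,G_2$. Two chains with different middles together form $D_4$. So $G_1$ and $G_2$ do not have chains with different middles.

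\begin{claim}
Each $G_i^+$ has a lift.
\end{claim}

\begin{proof}
Let $i=1$. If $G_2$ has a triple, then $G_1^+$ is a proper minor of $\Omega$. So assume $G_2$ has a chain $J$. By switching at $t$, assume that its middle is $0$. Recall that $G_1$ has $s$-$t$ paths of all three residues.

Suppose $G_1\cup J$ is a proper minor of $\Omega$, and take a lift of it. Paths of equal residue on opposite sides have equal gain. So the paths of $J$ have gains $k-d,k,k,k+d$, every $s$-$t$ path of $G_1$ has one of these gains, and $|2d|\le2$. The lift therefore extends to $G_1^+$.

Otherwise $G_2=J$. Then $G_1$ with two added $s$-$t$ edges, of residues $0$ and $-1$, is a proper minor. Take a lift $z$ in which the first edge has gain $0$. If all $s$-$t$ paths of residue $1$ in $G_1$ have the same gain, then $z$ extends to $G_1^+$.

If not, then two such paths $P,Q$ have gains $1$ and $-2$. The second added edge then has gain $-1$, and every $s$-$t$ path has gain in $[-2,1]$. Lemma~\ref{lem:jump} gives a chain in $G_1$ with path gains $-2$, $-2+d$, $-2+d'$, $-2+d+d'$. Here $(d,d')$ is $(1,1)$, $(1,2)$, or $(2,1)$. Its middle is not $0$, a contradiction.
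\end{proof}

As $\Omega$ has no lift, no lift of the triple extends to both $G_1^+$ and $G_2^+$. Hence neither is near-regular, and each contains a pin. By Lemma~\ref{lem:pinchain}, both sides have chains. Their middles are those of the lifts of $G_1^+$ and $G_2^+$, which differ. This is a contradiction.
\end{proof}

A cycle is \emph{taut} if it is Hamiltonian and balanced, and every chord splits it into two unbalanced cycles.

\begin{lemma}\label{lem:taut}
Let $\Omega$ be large, and let $N\subseteq\Omega$ be a subdivision of $B$. Every bad cycle of $z_N$ is taut and has gain $\pm3$.
\end{lemma}

\begin{proof}
Let $X$ be bad, with a chord $c$. Then $c\in N$. A Hamiltonian cycle of $X+c$ other than $X$ omits an edge parallel to $c$, and that edge is not in $N$. So both cycles through $c$ in $X+c$ are good. Thus $|z_N(X)|$ is $3$ or $4$. If it is $4$, then every chord splits it as $2+2$, and all cycles have even gain. But $N$ has cycles of gain $1$. So $|z_N(X)|=3$, and every chord splits it as $1+2$.
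\end{proof}

Given a taut cycle $X$, switch so that its edges have residue $0$, and direct each chord so that it has residue $1$. Let $y_X$ be the integer gaining that is $0$ on the edges of $X$ and $1$ on each directed chord.

\begin{lemma}\label{lem:pair}
Let $\Omega$ be large, with a taut cycle $X$. Then $X$ has at least five chords, and they form a taut cycle $Y$. This is the only bad cycle of $y_X$, and $y_X(Y)=\pm3$.
\end{lemma}

\begin{proof}
Let $n=|V(G)|$. There are at least $n$ chords. Let $c_1,c_2$ be crossing chords, let $N=X+c_1+c_2$, and let $z=z_N$. Then $N$ is a subdivision of $B$, and $z$ agrees with $y_X$ on $N$. Every directed chord has gain $1$ or $-2$ under $z$.

\begin{claim}
There are at least five chords.
\end{claim}

\begin{proof}
Otherwise $n=4$. Label $X$ so that $c_1,c_2$ are $1{\to}3$ and $2{\to}4$. The other two chords form a perfect matching, and every bad cycle contains both.

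For each of the pairs $12,34,13,24$, the paths of $N$ between the pair have gains $-1,0,1$. So a chord on such a pair has gain $\pm1$. The paths from $2$ to $3$, and from $1$ to $4$, have gains $0,1,2$. So a chord on one of these pairs has gain $1$ or $2$ in that direction.

If the matching is $\{12,34\}$ or $\{13,24\}$, then the two $4$-cycles through it have gains of the form $\pm1\pm1$. If it is $\{23,14\}$, with gains $h$ and $h'$, then they have gains $h-h'$ and $h+h'-2$. So there is no bad cycle, a contradiction.
\end{proof}

\begin{claim}
$z=y_X$.
\end{claim}

\begin{proof}
Suppose $z(c)=-2$. By the previous claim, $z$ is a lift on $N$ together with any two more chords. If $c$ crosses a chord $c'$, then the unique lift of $X+c+c'$ gives $z(c)=1$. So $c$ crosses no chord. As there is no $2$-cut, $c$ is parallel to an edge $g$ of $X$.

Let $N'=N-g+c$. Its four subdivided triangles are good and have odd gain, so $N'$ is a subdivision of $B$. Since $z$ is a lift on $N'+e$ for every edge $e$, we have $z_{N'}=z$. By Lemma~\ref{lem:anchor} for $N$ and for $N'$, a bad cycle is Hamiltonian and contains both $c$ and $g$. This is impossible.
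\end{proof}

The last claim holds for every crossing pair. Let $Y$ be a bad cycle of $y_X$, and suppose it omits a chord. That chord belongs to every crossing pair, so we may call it $c_1$. Then $G\del c_1$ is outerplanar, so each edge of the Hamiltonian cycle $Y$ is in $X$ or parallel to an edge of $X$. Hence $Y$ omits $c_2$ too, and all other chords are parallel to edges of $X$. Every vertex has at least three neighbours, so $n=4$.

Now $Y$ contains at least three chords and has gain $\pm3$. So it contains exactly three, which we may label $1{\to}2$, $2{\to}3$, $3{\to}4$. Triangles are good, so $c_1,c_2$ are $1{\to}3$ and $2{\to}4$. Contracting the edge $41$ gives $D_1$ as a proper minor, a contradiction.

Thus $Y$ contains all the chords. There are at least $n$ of them, so $Y$ consists exactly of the chords. Lemma~\ref{lem:taut} completes the proof.
\end{proof}

\begin{lemma}\label{lem:large}
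If $\Omega$ is large, then it is isomorphic to $D_5$.
\end{lemma}

\begin{proof}
As $\Omega$ is not near-regular, it contains a pin. By Lemmas~\ref{lem:anchor} and~\ref{lem:taut} it has a taut cycle $X$. Let $Y$ be the cycle of its chords, which has at least five edges. Apply Lemma~\ref{lem:pair} to both $X$ and $Y$, and put $y=y_X$ and $x=y_Y$. With suitable orientations,
\[
x(X)=3,\quad y(X)=0,\quad x(Y)=0,\quad y(Y)=3,
\]
and every other cycle is good for both $x$ and $y$. Let $f=(2x+y)/3$. It takes integer values on cycles, with $f(X)=2$ and $f(Y)=1$.

\begin{claim}
$|f(K)|\le1$ for every cycle $K\ne X$.
\end{claim}

\begin{proof}
Otherwise we may assume that $x(K)=y(K)=2$. Let $R$ be a $K$-path. If $K\cup R$ contains $X$, then $K$ uses exactly one chord of $X$, and $y(K)=\pm1$. So it does not contain $X$, and similarly it does not contain $Y$. Thus $x$ and $y$ are lifts on $K\cup R$. The path $R$ splits the gain of $K$ as $1+1$, $2+0$, or $0+2$, and the residues determine which. So $x=y$ on $K\cup R$. Lemma~\ref{lem:gen} now gives $x=y$, which is false.
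\end{proof}

From now on, \emph{chord} means a chord of $X$, directed as in the definition of $y$. Each chord splits $f(X)$ as $1+1$. So the $f$-gain of a chord traversed from $u$ to $v$ is one less than that of the path of $X$ running forward from $u$ to $v$. A \emph{segment} is the vertex set of a subpath of $X$.

\begin{claim}\label{clm:ST}
\begin{enumerate}
\item[(S)] $V(G)$ cannot be partitioned into $k\ge4$ segments with a chord between every two cyclically consecutive segments.
\item[(T)] $V(G)$ cannot be partitioned into three segments with three chords forming a directed triangle on them.
\end{enumerate}
\end{claim}

\begin{proof}
Join the chords inside the segments to form a cycle. In (S) its $f$-gain is $2-k\le-2$. In (T) its $y$-gain is $3$, but it is not $Y$.
\end{proof}

\begin{claim}\label{clm:rails}
After possibly negating $\varphi$ and reversing $Y$, we can partition $V(G)$ into segments $Z,R_1,R_2$ with the following properties. No chord lies within a segment, and every chord that meets $Z$ is directed into $Z$. The chords from $R_1$ to $R_2$ contribute $2$ to $y(Y)=3$, and those from $R_2$ to $R_1$ contribute $1$. Finally, $Y$ passes consecutively through vertices $q\in R_2$, $v\in Z$, $p\in R_1$.
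\end{claim}

\begin{proof}
Take a minimal set of edges of $X$ whose removal from $X$ separates the ends of every chord. By minimality, every two consecutive segments are joined by a chord. So (S) shows that three segments suffice, and we take exactly three.

Let $Y$ wind $k$ times around the three segments. Then $1=f(Y)=2k-3k$. So the net number of times that $Y$ passes from each segment to the next is one, in a fixed cyclic direction.

If the chords between each pair of segments all had the same direction, then (T) would give $y(Y)=\pm1$. So some pair $R_1,R_2$ has chords in both directions. By (T), the chords at the third segment $Z$ all enter it or all leave it. We may assume that they enter it.

The two chords at a vertex of $Z$ contribute $0$ to $y(Y)$. If the other two kinds of chord contribute $a$ and $b$, then $a+b=3$ and $a-b=\pm1$. Name the segments so that $a=2$ and $b=1$. Then the net direction of $Y$ is $R_1,R_2,Z$, which gives $q,v,p$.
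\end{proof}

We call $R_1$ and $R_2$ the \emph{rails}. For vertices on one rail, $u<u'$ means that $u$ is nearer to $Z$ along the rail. We then say that $u'$ is \emph{beyond} $u$. Chords into $Z$ are \emph{spokes}. Chords from $R_i$ to the other rail are \emph{$i$-rungs}. A chord is \emph{forward} if $Y$ traverses it from tail to head.

\begin{claim}\label{clm:ab}
Let $\rho$ be a rung from rail $R$ to rail $R'$, and let $\sigma$ be a rung from $R'$ to $R$ whose head is beyond the tail of $\rho$.
\begin{enumerate}
\item[(a)] No spoke starts on $R$ beyond the tail of $\rho$.
\item[(b)] No spoke starts on $R'$ beyond both the head of $\rho$ and the tail of $\sigma$.
\end{enumerate}
\end{claim}

\begin{proof}
Let the first segment be $Z$ together with $R$ up to and including the tail of $\rho$. For (a), let the other two be the rest of $R$, and $R'$. For (b), move the tail of the spoke and the vertices beyond it from $R'$ to the second segment. In each case $\rho$, $\sigma$, and the spoke violate (T).
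\end{proof}

A vertex of $R_2$ that meets two $1$-rungs meets one forward and one backward. The $1$-rungs contribute $2$, so there are vertices $t_1<t_2$ in $R_2$ that each meet exactly one $1$-rung, which is forward. Let these rungs be $s_1{\to}t_1$ and $s_2{\to}t_2$. The other chord at $t_i$ is a spoke or a $2$-rung, say $t_i{\to}w_i$.

\begin{claim}
$s_1<s_2$.
\end{claim}

\begin{proof}
We have $s_1\ne s_2$, since $Y$ leaves each vertex once. Suppose $s_2<s_1$. Traverse $X$ in the order $Z,R_1,t_2,t_1$, and let $\prec$ be the resulting order on $Z\cup R_1$.

If $w_1\prec s_1$, cut $X$ on both sides of $t_1$ and just before $s_1$. Then $t_1{\to}w_1$, $s_2{\to}t_2$, $s_1{\to}t_1$ violate (T). So $s_1\prec w_1$. If $s_2\prec w_2$, cut on both sides of $t_2$ and just after $s_2$, and use $t_2{\to}w_2$, $s_1{\to}t_1$, $s_2{\to}t_2$. If $w_2\prec s_2$, cut on both sides of $t_2$ and just before $s_2$, and use $t_2{\to}w_2$, $t_1{\to}w_1$, $s_2{\to}t_2$. Each of these violates (T).
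\end{proof}

\begin{claim}\label{clm:PQ}
Either no rung has an end beyond $p$, or no rung has an end beyond $q$.
\end{claim}

\begin{proof}
Suppose otherwise. Let $u\in R_1$ and $u'\in R_2$ be the farthest vertices that meet rungs. Let $I_2$ be the segment from $u$ to $u'$ that avoids $Z$. Let $I_1\ni p$ and $I_3\ni q$ be the segments between $v$ and $I_2$.

If $u$ has a chord to $I_1$, then $\{v\}$, $I_1$, $\{u\}$, and the remaining vertices violate (S). At most one chord joins $u$ to $I_2$, so $u$ has a chord to $I_3$. Similarly $u'$ has a chord to $I_1$. Now $\{v\},I_1,I_2,I_3$ violate (S).
\end{proof}

\begin{claim}\label{clm:five}
Each rail $R_i$ can be cut into a near segment $R_i^-$ and a far segment $R_i^+$ so that there are chords
\[
R_1^+\to R_2^+,\quad R_2^+\to R_1^-,\quad R_1^-\to R_2^-,\quad R_2^-\to Z,\quad R_1^+\to Z.
\]
\end{claim}

\begin{proof}
We use (a) and (b) of Claim~\ref{clm:ab}, and take the two cases of Claim~\ref{clm:PQ} in turn.

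First suppose that no rung has an end beyond $p$, so $s_1<s_2\le p$. By (a), no $2$-rung has its head beyond $s_1$. By (b), with $\sigma=s_1{\to}t_1$ and the spoke at $p$, no $2$-rung has its tail nearer than $t_1$. Cut the rails just beyond $s_1$ and $t_1$. It remains to find a spoke from $R_2^-$ and a $2$-rung from $R_2^+$.

If $t_1$ meets a spoke, then we can use this spoke and any $2$-rung. Otherwise $t_1$ is the tail of a $2$-rung, and (a) shows that no spoke starts beyond $t_1$. So $q\le t_1$, and $t_2$ is the tail of a $2$-rung, as required.

Now suppose that no rung has an end beyond $q$. By (a) and the spoke at $q$, the tail of every $2$-rung is at or beyond the head of every $1$-rung. In particular, $t_1$ meets a spoke. Since $Y$ leaves $q$ along a spoke, a forward $2$-rung has its tail nearer than $q$. So (b) gives:
\begin{equation}\label{eq:fw}
\text{no forward $2$-rung has its head beyond the tail of a $1$-rung.}
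\end{equation}
Fix a forward $2$-rung. Its tail is at or beyond $t_2$. Let $p^*$ be the farthest vertex of $R_1$ that meets a spoke. If $s_1<p^*$, we cut just beyond $s_1$ and $t_1$ and are done. So assume $p^*\le s_1$.

Let $s_0{\to}t_0$ be the forward $1$-rung with the nearest tail. We show that $s_0<p^*$. Otherwise the set $W$ of vertices beyond $s_0$ meets no spoke, and by \eqref{eq:fw} it meets no forward $2$-rung. As $Y$ enters and leaves $W$ equally often, the $1$-rungs at $W$ contribute at most $0$ to $y(Y)$. The other $1$-rungs contribute at most $1$. This contradicts Claim~\ref{clm:rails}.

Thus $s_0<p^*\le s_1<s_2$, and so $t_0\ne t_2$. Suppose $t_2<t_0$, and consider four segments: $Z$; the part of $R_1$ up to $s_1$; the vertices beyond $s_1$ or beyond $t_2$; and the part of $R_2$ up to $t_2$. The spoke at $p^*$, the rungs $s_0{\to}t_0$ and $s_2{\to}t_2$, and the spoke at $t_1$ violate (S). So $t_0<t_2$. Cutting $R_1$ just beyond $s_0$ and $R_2$ just before $t_2$ gives the five chords.
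\end{proof}

Join the five chords of Claim~\ref{clm:five} inside the five segments. The resulting cycle has $y$-gain $3$, so it is $Y$. Hence $G$ has five vertices. Labelling $Z,R_1^-,R_1^+,R_2^+,R_2^-$ as $1,\dots,5$ gives $D_5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dy}]
Let $\Omega$ be a $\ZZ_3$-gainable excluded minor with minimum degree at least four. If it has at least four vertices, then it is $D_4$ or $D_5$ by Lemmas~\ref{lem:2cut} and~\ref{lem:large}.

Suppose it has three vertices. Every parallel class has two or three edges. A chain together with a triple has a lift, in which both digons have gain $\pm1$. So at least two classes have three edges. Then $\Omega$ contains $D_1$, and so equals it.

By Lemma~\ref{lem:YD} and Section~\ref{sub:list}, every $\ZZ_3$-gainable excluded minor is one of $D_1,\dots,D_5$. The others are given by Theorem~\ref{thm:Z3}.

Conversely, no listed graph is dyadic, by Theorem~\ref{thm:Z3} and Proposition~\ref{prop:list}(ii). Each of $D_1,\dots,D_4$ is $\ZZ_3$-gainable and has eight edges, so none has a listed graph as a proper minor. The same is true of the three graphs in Theorem~\ref{thm:Z3}. Proposition~\ref{prop:list}(iii) deals with $D_5$.
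\end{proof}

\section{Sets of groups containing $\ZZ_3$}

\begin{proof}[Proof of Theorem~\ref{thm:whittle}]
Let $\cC$ be the class in question. It is minor-closed and its members are $\ZZ_3$-gainable. Case (i) is Theorem~\ref{thm:three}(i).

In case (ii), every member of $\cH$ has at least three elements, so $\cC$ contains the near-regular biased graphs. By Proposition~\ref{prop:list} it contains neither $A$ nor $B$. So Theorem~\ref{thm:nr} gives equality.

In case (iii), every member has an element of order at least three, so $\cC$ contains the dyadic biased graphs. It contains no $D_i$, so Theorem~\ref{thm:dy} gives equality. In case (iv), every member has $\ZZ_3$ as a subgroup.
\end{proof}

\section{Gainable quasi-graphic matroids}

In this section we prove Theorem~\ref{thm:matroid}. Let $\Gamma$ be a non-trivial group, written multiplicatively.

We first note that a minor of a matroid with a $\Gamma$-gainable framework has a $\Gamma$-gainable framework in which $\cL$ is no larger. If we delete an edge or contract a non-loop edge, each cycle inherits its class. Contracting a loop in $\cL$ gives a graphic matroid. Contracting a loop in $\cF$ gives a contraction of the frame matroid of $(G,\cB)$, which is again the frame matroid of a $\Gamma$-gainable biased graph \cite{Zas91}. In the last two cases we can take $\cL=\emptyset$.

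\subsection{The construction.}

Let $n\ge5$. The graph $G_n$ has vertices $(i,a)$, where $i$ is taken modulo $n$ and $a\in\{0,1\}$. It has an edge $e_i(a,b)$ from $(i,a)$ to $(i+1,b)$ for all $i,a,b$. Put
\[
P_i^a=\{e_i(a,0),e_i(a,1)\},\qquad Q_i^b=\{e_i(0,b),e_i(1,b)\},\qquad E_i=P_i^0\cup P_i^1.
\]
For $x\in\mathbb F_2^n$, let $S_x=\{e_i(a,b):a+b=x_i\}$. Call $x$ \emph{odd} or \emph{even} according to its number of ones. Write $\mathbf 0$ and $\mathbf 1$ for the constant vectors, and $u_i$ for the unit vectors. The sets $S_{\mathbf0}$ and $S_{\mathbf1}$ partition the edges.

The \emph{winding number} of a cycle is the net number of times it crosses $E_0$. It lies in $[-2,2]$. The cycles of winding number $\pm2$ are the Hamiltonian cycles $S_x$ with $x$ odd. The disjoint pairs of cycles with non-zero winding numbers are the sets $S_x$ with $x$ even.

Given $\cS\subseteq\mathbb F_2^n$, define a framework on $G_n$ as follows.
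\begin{itemize}
\item $\cB$ contains the cycles of winding number $0$, and the cycles $S_x$ with $x\in\cS$ odd.
\item $\cL$ contains the two cycles in $S_x$, for each even $x\in\cS$.
\item $\cF$ contains the remaining cycles.
\end{itemize}
The theta property holds because a chord splits an odd $S_x$ into two cycles of winding number $\pm1$. A cycle in $\cL$ meets every cycle except its partner. So this is a biased framework. Let $M(\cS)$ be its matroid, which has rank $2n$.

The set $S_x$ is a circuit of $M(\cS)$ if $x\in\cS$, and is a basis otherwise. Whether any other set is dependent does not depend on $\cS$.

Fix $g\ne1$ in $\Gamma$. Let $\cS_0=\mathbb F_2^n$ if $g$ has order two, and $\cS_0=\emptyset$ otherwise. Let $O$ be the set of odd vectors in $\cS_0$. If the odd vectors in $\cS$ are exactly those in $O$, then the framework is $\Gamma$-gainable: put gain $g$ on $E_0$ and the identity elsewhere.

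\begin{lemma}\label{lem:twist}
$M(\cS)\cong M(\cS+u_0)$. The cocircuits of $M(\cS)$ with at most four elements are the sets $E_i$ and $Q_{i-1}^b\cup P_i^a$.
\end{lemma}

\begin{proof}
The matroid $M(\mathbb F_2^n)$ is the lift matroid of the signed graph in which $E_0$ is the set of negative edges. So it is binary, and its cocycle space is spanned by $E_0$ and the vertex stars.

The permutation $e_0(a,b)\mapsto e_0(a,b+1)$ adds $E_0$ to two stars and fixes the other generators. It is therefore an automorphism of $M(\mathbb F_2^n)$. It takes $S_x$ to $S_{x+u_0}$, which proves the first statement.

Consider a sum of generators. Let $I$ be the set of indices $i$ for which it uses exactly one of the stars at $(i,0)$ and $(i,1)$. It meets $E_i$ in two edges if $i$ or $i+1$ is in $I$, and in zero or four edges otherwise. So a non-empty sum with at most four elements has $|I|\le1$, and is one of the listed sets. Changing $\cS$ changes only the ranks of the sets $S_x$, so it does not affect cocircuits of this size.
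\end{proof}

\begin{lemma}\label{lem:frames}
Suppose $M(\cS)$ is represented by a framework on a graph $H$ that is gainable over some group. Then we can take $H$ to be connected without changing the three sets of cycles, and the following hold.
\begin{enumerate}
\item In $H$, each $S_x$ is a cycle or a pair of disjoint cycles. If $n$ is odd, then $S_{\mathbf0}$ or $S_{\mathbf1}$ is a cycle.
\item There is an index $j$ such that, whenever $S_x$ is a cycle of $H$, we have $x\in\cS$ if and only if $x+u_j+u_{j+1}\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Discard isolated vertices. The sets $E_i$ and $P_i^a\cup Q_{i+1}^b$ are circuits, so $M(\cS)$ is connected. If $H$ is disconnected, then two of its components contain cycles of $\cL$. This forces $\cF=\emptyset$, and we may identify one vertex from each component.

Now $H$ has at least $2n$ vertices, and the set of edges at each vertex contains a cocircuit. There are $4n$ edges, so Lemma~\ref{lem:twist} shows that $H$ is loopless and $4$-regular, and that every star is one of the listed cocircuits.

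Let $k_i$ be the number of vertices with star $E_i$. Every edge lies in two stars. It follows that the stars of the form $Q_{i-1}^b\cup P_i^a$ cover each of the four pairs $Q_{i-1}^b$, $P_i^a$ the same number $m_i$ of times, and that $k_i+m_i+m_{i+1}=2$. As $H$ is connected, every $m_i$ is at most $1$, and at most one is $0$.

If every $m_i$ is $1$, then $H$ is a cyclic sequence of copies of $K_{2,2}$, with edge sets $E_i$. Each $S_x$ meets each copy in a perfect matching. Changing one coordinate of $x$ turns one cycle into two, or two into one. If some $m_i$ is $0$, then $H$ is a linear sequence of such copies, with the two vertices at each end identified. In that case every $S_x$ is a cycle. This proves (i).

Choose $j$ with $m_j=m_{j+1}=m_{j+2}=1$. Then $E_j\cup E_{j+1}$ is a copy of $K_{2,4}$ in $H$, and all its cycles are circuits. So we can switch its gains to the identity. Within it, $S_x$ and $S_{x+u_j+u_{j+1}}$ each consist of two paths, joining the same pairs of vertices. Outside it they agree. If one is a cycle, then so is the other, with the same gain. This proves (ii).
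\end{proof}

\subsection{Excluded minors and antichains.}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
If $e\in S_x$, then $M(\cS)\del e$ does not depend on whether $x\in\cS$. If $e\notin S_x$, then the same is true of $M(\cS)/e$. Every edge lies in exactly one of $S_{\mathbf0}$ and $S_{\mathbf1}$. So each proper minor of $M(\cS\triangle\{\mathbf0,\mathbf1\})$ is a minor of $M(\cS\triangle\{\mathbf0\})$ or of $M(\cS\triangle\{\mathbf1\})$.

For odd $n$, let $M_n=M(\cS_0\triangle\{\mathbf0,\mathbf1\})$. By Lemma~\ref{lem:frames}, $M_n$ has no gainable framework. Each proper minor of $M_n$ is a minor of some $M(\cS_0\triangle\{x\})$. Since $\cS_0+u_0=\cS_0$, Lemma~\ref{lem:twist} lets us take $x$ to be even. That matroid is in $\cQ_\Gamma$. So $M_n$ is an excluded minor for $\cQ_\Gamma$ for every odd $n\ge5$.

For even $n$, let $M_n=M(O\cup\{\mathbf0,\mathbf1\})$, which is in $\cQ_\Gamma$. Each proper minor is a minor of $M(O\cup\{\mathbf0\})$ or $M(O\cup\{\mathbf1\})$. It therefore has a $\Gamma$-gainable framework with $|\cL|\le2$.

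On the other hand, take any gainable framework for $M_n$. By Lemma~\ref{lem:frames}, each of the circuits $S_{\mathbf0}$ and $S_{\mathbf1}$ is a pair of disjoint cycles. These cycles lie in $\cL$, so $|\cL|\ge4$. Hence the matroids $M_6,M_8,M_{10},\dots$ form an antichain in $\cQ_\Gamma$.
\end{proof}

\end{document}
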